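\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[A Kobayashi incomplete balanced domain]
{A Kobayashi incomplete balanced domain in $\C^2$\\ from the AM--GM inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Jarnicki and Pflug, Edigarian recently constructed a
bounded balanced pseudoconvex domain in $\C^2$ with continuous Minkowski
function which is not Kobayashi complete. We prove this theorem in less than
a page. Our Minkowski function is an explicit series, and all the estimates it
requires come from one application of the inequality of arithmetic and
geometric means.
\end{abstract}

\maketitle

\section{Introduction}

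A domain $G\subset\C^N$ is \emph{balanced} if $\lambda G\subset G$ whenever
$|\lambda|\le1$. Its \emph{Minkowski function} is
$X\mapsto\inf\{s>0:X/s\in G\}$. We write $k_G$ for the Kobayashi distance.

Barth~\cite{Barth} showed that a bounded balanced pseudoconvex domain can be
Kobayashi complete only if its Minkowski function is continuous. Using an idea
of Sibony, Jarnicki and Pflug~\cite{JP1} showed that continuity is not
sufficient when $N\ge3$, and they asked about $N=2$
\cite[Problem~2.4]{JP2}. Edigarian~\cite{E1} gave a counterexample in $\C^2$ in
September 2026. To our knowledge, his is the only proof so far; his later
example of a smoothly bounded incomplete domain~\cite{E2} lies in $\C^3$.

We prove Edigarian's theorem with a new and simpler example.

\begin{theorem}\label{thm:main}
For $(z,w)\in\C^2$ and integers $n\ge2$, put
\[
 g_n(z,w)=\bigl|w^{n-1}(w-nz)\bigr|^{1/n},\qquad
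 h(z,w)=\frac{|z|+|w|}{2}+\sum_{j=2}^\infty 2^{-j}g_{8^j}(z,w).
\]
Then $G=\{h<1\}$ is a bounded balanced pseudoconvex domain with continuous
Minkowski function $h$, and $(G,k_G)$ is not complete. In particular, $G$ is a
domain of holomorphy which is not Kobayashi-finitely-compact, that is, some
closed $k_G$-ball is not compact.
\end{theorem}

\subsection*{What is new}
In~\cite{E1} the Minkowski function is $|w|e^{u(z/w)}$, where $u$ is a series
of regularized logarithmic potentials. It is thus an infinite \emph{product}.
The $j$th factor has to be small on a line $z=a_jw$, but it must not vanish
there, so it is regularized at a doubly exponentially small scale. Four lemmas
establish the convergence of $u$, the depth of its wells, a linear upper bound,
and its asymptotics at infinity. A fifth extends the Minkowski function
continuously and plurisubharmonically across $w=0$.

The new idea is to use a \emph{convex combination} instead of a product. A term
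of a sum is allowed to vanish, and where it does, the upper bound for the sum
drops in proportion to the weight of that term. No regularization, potential,
asymptotics or extension argument is needed: the five lemmas are replaced by
the one-line inequality~\eqref{eq:amgm}.

The idea of reaching the boundary by alternating between radial and horizontal
discs is taken from~\cite{E1}, and the use of infinite chains of discs to
disprove completeness goes back at least to Rosay~\cite{Rosay} and Sibony
(see~\cite{JP1}). We parametrize the discs so that they meet near their
centers, which removes the two distance lemmas of~\cite{E1} as well.

\subsection*{Standard facts used}
Let $\D$ be the unit disc and $p=k_\D$ its Poincar\'e distance, so that
\begin{equation}\label{eq:p}
 p(x,y)=\int_x^y\frac{ds}{1-s^2}\le\frac43\,y
 \qquad\text{for }0\le x\le y\le\tfrac12 .
\end{equation}
Holomorphic maps do not increase Kobayashi distances~\cite{JPbook}. Applied to
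the coordinate functions, this shows that in a bounded domain $G$,
convergence for $k_G$ implies Euclidean convergence to the same limit.

If $f$ is holomorphic and $\alpha>0$, then $|f|^\alpha$ is plurisubharmonic
(psh). Positive linear combinations, locally uniform limits, and increasing
convex functions of psh functions are psh. A domain is pseudoconvex if it has a
continuous psh exhaustion function, and it is then a domain of
holomorphy~\cite{Hor}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection*{The domain}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
 0\le g_n(z,w)\le\frac{(n-1)|w|+|w-nz|}{n}\le|z|+|w|.
\end{equation}
Hence the series defining $h$ converges locally uniformly. So $h$, like each of
its terms, is continuous and psh and satisfies $h(\lambda X)=|\lambda|h(X)$.
The weights $\frac12,\frac14,\frac18,\dots$ add up to $1$, and $g_n(0,1)=1$.
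Therefore
\begin{equation}\label{eq:bounds}
 \tfrac12(|z|+|w|)\le h(z,w)\le|z|+|w|,\qquad h(0,1)=1 .
\end{equation}
Thus $G$ is a bounded balanced domain with Minkowski function $h$, and
$(0,1)\notin G$. It is pseudoconvex because $1/(1-h)$ is a continuous psh
exhaustion function.

\subsection*{The discs}
Let $t=2^{-j}$ with $j\ge2$. The term $g_{8^j}$ has weight $t$ and vanishes at
$(t^3,1)$. Applying \eqref{eq:amgm} to the other terms gives
\begin{equation}\label{eq:dip}
 h(t^3,1)\le(1-t)(1+t^3).
\end{equation}
Consider the affine maps
\[
 A_t(\lambda)=(1-t\lambda)\cdot(t^3,1),\qquad
 B_t(\lambda)=(1-t^2)\cdot(t^2\lambda,1).
\]
Both send $\D$ into $G$: for $|\lambda|<1$, \eqref{eq:dip} and
\eqref{eq:bounds} give
\[
 h(A_t(\lambda))\le(1-t^2)(1+t^3)<1,\qquad
 h(B_t(\lambda))\le(1-t^2)(1+t^2)<1 .
\]

\subsection*{The Cauchy sequence}
Put $P_t=(1-t^2)\cdot(t^3,1)$. Then
\[
 P_t=B_t(t),\qquad B_t(t/8)=A_{t/2}(2t),\qquad A_{t/2}(t/2)=P_{t/2},
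\]
the point in the middle being $(1-t^2)\cdot(t^3/8,1)$. Since $2t\le\frac12$,
the triangle inequality and \eqref{eq:p} yield
\[
 k_G(P_t,P_{t/2})\le p(t/8,t)+p(t/2,2t)\le4t .
\]
As $\sum_j 2^{-j}<\infty$, the sequence $(P_{2^{-j}})_{j\ge2}$ is
$k_G$-Cauchy. Its Euclidean limit is $(0,1)\notin G$, so no subsequence
converges in $(G,k_G)$. Hence $(G,k_G)$ is not complete, and a closed
$k_G$-ball containing the sequence is not compact. \qed

\section{A complement: examples close to the ball}

The proof of Theorem~\ref{thm:main} is complete. We add that the same function
$h$ gives examples in every dimension $N\ge2$ which are arbitrarily close to the
Euclidean unit ball $\B\subset\C^N$.

\begin{proposition}
Let $N\ge2$ and $0<\varepsilon<\frac12$. There is a balanced pseudoconvex
domain $\Omega$ with continuous Minkowski function such that
$\B\subset\Omega\subset(1+\varepsilon)\B$ and $(\Omega,k_\Omega)$ is not
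complete.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the Euclidean norm. For
$X=(z,w,\xi)\in\C\times\C\times\C^{N-2}$, put
\[
 \rho(X)=(1-\varepsilon)(|z|^2+|w|^2)+\varepsilon\,h(z^2,w^2)+\|\xi\|^2,
 \qquad \Omega=\{\rho<1\}.
\]
The function $\rho$ is continuous and psh, and
$\rho(\lambda X)=|\lambda|^2\rho(X)$. By \eqref{eq:bounds},
$(1-\varepsilon/2)\|X\|^2\le\rho(X)\le\|X\|^2$ and $\rho(0,1,0)=1$. So $\Omega$
is a balanced pseudoconvex domain with Minkowski function $\sqrt\rho$, it
satisfies the stated inclusions, and $(0,1,0)\notin\Omega$.

Let $t=2^{-j}\le\varepsilon^2$. By \eqref{eq:dip},
$\rho(t^{3/2},1,0)\le(1-\varepsilon t)(1+t^3)$. Using the principal square
root, define for $\lambda\in\D$
\[
 \tilde A_t(\lambda)=\sqrt{1-\varepsilon t\lambda}\cdot(t^{3/2},1,0),\qquad
 \tilde B_t(\lambda)=\sqrt{1-t^2}\cdot(t\lambda,1,0).
\]
These discs lie in $\Omega$, since
$\rho\circ\tilde A_t\le(1-\varepsilon^2t^2)(1+t^3)<1$ and
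$\rho\circ\tilde B_t\le1-t^4$. The points
$Q_t=\sqrt{1-t^2}\cdot(t^{3/2},1,0)$ satisfy
\[
 Q_t=\tilde B_t\bigl(\sqrt t\bigr),\qquad
 \tilde B_t\bigl(\sqrt{t/8}\bigr)
   =\tilde A_{t/2}\Bigl(\frac{2t}{\varepsilon}\Bigr),\qquad
 \tilde A_{t/2}\Bigl(\frac{t}{2\varepsilon}\Bigr)=Q_{t/2}.
\]
By \eqref{eq:p}, $k_\Omega(Q_t,Q_{t/2})\le\frac43(\sqrt t+2t/\varepsilon)$ for
all large $j$, and this is summable in $j$. So $(Q_{2^{-j}})$ is a
$k_\Omega$-Cauchy sequence with Euclidean limit $(0,1,0)\notin\Omega$.
\end{proof}

\end{document}
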